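\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,hcentering,vcentering]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{The sharp decay rate for convergence to invariant tori in time-dependent Hamiltonian systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
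Scarcella proved that the orbits of an integrable Hamiltonian, under a small perturbation decaying faster than $|t|^{-3}$, converge to quasiperiodic solutions in the future and in the past. We determine how slowly the perturbation may decay if the orbits are still to settle on invariant tori.

Let the integrable part be non-degenerate, and let the perturbation be bounded by a decreasing function $\ba(|t|)$, its dependence on time being otherwise arbitrary. If $\int^{+\infty}\ba^{4/3}$ converges, almost every global orbit converges to an invariant torus in the future and in the past. If the integral diverges, and $\ba$ satisfies a mild lower bound, there is a smooth perturbation for which almost every orbit is dense in the phase space. The critical rate is therefore $|t|^{-3/4}$. For any faster power we also prove convergence to the KAM tori of a near-integrable Hamiltonian. Finally, under an arbitrary time-dependent perturbation of size $\eps$, most orbits are stable up to times of order $\eps^{-4/3}$, and this is optimal even in the analytic category.
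\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stability theory of nearly integrable Hamiltonian systems rests on two results. By the KAM theorem~\cite{Kol54,Arn63,Mos62,Pos82}, most orbits lie on invariant tori. By Nekhoroshev's theorem~\cite{Nek77}, the actions of all orbits are almost constant for a very long time. Nekhoroshev estimates are also known when the perturbation depends on time slowly or quasiperiodically~\cite{Bou13,Bou15}. When the dependence on time is arbitrary, every frequency can be resonant and neither theorem applies.

Non-autonomous KAM theory assumes instead that the perturbation decays in time, as it does for a molecule hit by a laser pulse or a planetary system disturbed by a comet. Fortunati and Wiggins~\cite{FW14} and Canadell and de la Llave~\cite{CdlL15} constructed asymptotic KAM tori under exponential decay. Scarcella~\cite{Sca22} reduced this to polynomial decay, with a force decaying faster than $t^{-2}$. Lower-dimensional tori are treated by Scarcella and Trujillo~\cite{ST26}. The work closest to ours is~\cite{Sca24}. For small perturbations whose force decays faster than $|t|^{-3}$, it shows that the orbits of an integrable Hamiltonian, and most orbits of a near-integrable one, approach quasiperiodic solutions as $t\to+\infty$ and as $t\to-\infty$.

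In all these works the force is integrable in time. For a perturbation of an integrable Hamiltonian, the convergence of the actions is then immediate, and the difficulty lies in the angles. This leaves open a more basic question: how slowly may the perturbation decay if the orbits are to settle on invariant tori at all?

To make it precise, let $\T^n=\R^n/\Z^n$ with $n\ge1$, let $B\subset\R^n$ be an open ball, and put $\M=\T^n\times B$.

\begin{definition}\label{def}
A solution $(q(t),p(t))$ of a time-dependent Hamiltonian system on $\M$ is positively (resp.\ negatively) asymptotic to the torus $\T^n\times\{p_+\}$ (resp.\ $\T^n\times\{p_-\}$) if it is defined for all $t\ge0$ (resp.\ $t\le 0$) and
\[
\lim_{t\to\pm\infty}p(t)=p_\pm\in B .
\]
It is biasymptotic if it has both properties.
\end{definition}

In our setting such a solution has an asymptotic frequency vector. It is equidistributed on the limit torus if this torus is non-resonant (Proposition~\ref{basic}).

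We answer the question for $H=h(p)+f(q,p,t)$, where $h$ is non-degenerate and $f$ is bounded by a decreasing function $\ba(|t|)$. The condition is
\[
\int_0^{+\infty}\ba(t)^{4/3}\,dt<\infty .
\]
If it holds, almost every global solution is biasymptotic, with no smallness assumption (Theorem~\ref{A}). If it fails, and $\ba$ satisfies a mild lower bound, then for every smooth $h$ almost every solution can be dense in $\M$ (Theorem~\ref{B}). Any power faster than $|t|^{-3/4}$ also suffices in the near-integrable case (Theorem~\ref{C}). For perturbations of size $\eps$ that do not decay, the same arguments identify $\eps^{-4/3}$ as the stability time of most orbits (Theorems~\ref{D} and~\ref{E}).

Here is the origin of the exponent. Along the unperturbed flow, a force of size $\eps$ acting for a time $\ell$ changes the action by about $\eps\ell^{1/2}$, on average over the frequencies. This shifts the angle by $\eps\ell^{3/2}$, so the approximation holds up to $\ell=\eps^{-2/3}$. Thus the action makes jumps of size $\eps^{2/3}$ at time intervals $\eps^{-2/3}$. Independent jumps would give diffusion in time $\eps^{-2}$ and the condition $\ba\in L^2$. Jumps in a common direction give the speed $\eps^{4/3}$. We prove that this speed cannot be exceeded. We also prove that it can be sustained on a set of positive measure while $\eps$ decreases through arbitrarily many scales.

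Several of our tools come from other subjects. The time scale $\eps^{-2/3}$ appears in Dupree's heuristic theory of plasma turbulence~\cite{Dup66}. Orthogonality in the frequency underlies velocity averaging~\cite{GLPS88} and the spectral theory of slowly decaying potentials~\cite{CK98}. Two-point inequalities in the style of Haj{\l}asz~\cite{Haj96} are combined with incompressibility by Crippa and De Lellis~\cite{CDL08}, and Champagnat and Jabin~\cite{CJ10} exploit the oscillation of a force along trajectories. Our dyadic summation is that of the sewing lemma~\cite{Gub04,CG16}. The examples combine Chirikov's accelerator modes~\cite{Chi79} with the jump of the action at a passage through resonance~\cite{AKN06}. For rearrangements of the phase space by forces of unrestricted size, see~\cite{KPS25}.

\section{Main results}

We write $f^t=f(\cdot,\cdot,t)$ and $\omega=\partial_ph$. Let $\mathcal C$ be the space of functions on $\M\times\R$ whose derivatives of order at most two with respect to $(q,p)$ exist and are continuous. A \emph{rate} is a positive non-increasing function $\ba$ on $[0,+\infty)$. A torus $\T^n\times\{p\}$ is \emph{non-resonant} if $k\cdot\omega(p)\neq0$ for all $k\in\Z^n\setminus\{0\}$.

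We identify a solution with its value at time $0$. Thus $p(t)$ and $p_\pm$ are functions on subsets of $\M$, and measures and $L^1$ norms refer to the Lebesgue measure on $\M$. By Liouville's theorem, any other reference time would do.

\subsection{Integrable case}

Given a rate $\ba$, we consider
\begin{equation}\label{H1}
\begin{cases}
H(q,p,t)=h(p)+f(q,p,t),\\
h\in C^2(B),\quad \det\partial_p^2h(p)\ne0\ \text{ for all }p\in B,\\
f\in\mathcal C,\quad |f^t|_{C^2}\le\ba(|t|)\ \text{ for all }t\in\R .
\end{cases}\tag{$*$}
\end{equation}

\begin{theoremx}\label{A}
Let $H$ be as in~\eqref{H1}, with $\int_0^{+\infty}\ba^{4/3}<\infty$. Then almost every solution that is defined for all $t\ge0$ (resp.\ $t\le0$) is positively (resp.\ negatively) asymptotic to a non-resonant torus. Moreover, for every closed ball $K\subset B$, the set $\mathcal W$ of biasymptotic solutions satisfies
\[
\Leb\big((\T^n\times K)\setminus\mathcal W\big)\le C(h,K)\Big(\ba(0)^{1/3}+\int_0^{+\infty}\ba^{4/3}\Big).
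\]
\end{theoremx}

For the converse, we consider rates such that
\begin{equation}\label{slow}
\int_0^{+\infty}\ba^{4/3}=\infty,\qquad \inf_{t\ge0}\,(1+t)^\beta\ba(t)>0\ \text{ for some }0<\beta<1 .\tag{$\#$}
\end{equation}

\begin{theoremx}\label{B}
Let $h\in C^\infty(B)$ with $\det\partial_p^2h\ne0$ on $B$, let $\ba$ be a rate satisfying~\eqref{slow}, and let $r\ge2$ be an integer. Then there is $f\in C^\infty(\M\times\R)$ such that
\begin{enumerate}
\item $|f^t|_{C^r}\le\ba(|t|)$ for all $t$, and $|f^t|_{C^s}=o(\ba(|t|))$ as $|t|\to\infty$ for every $s$;
\item the flow of $h+f$ is complete, and almost every solution accumulates on every point of $\M$, both as $t\to+\infty$ and as $t\to-\infty$.
\end{enumerate}
\end{theoremx}

The second condition in~\eqref{slow} only excludes rates which fall far below the critical one at arbitrarily large times. It holds after adding $(1+t)^{-4/5}$ to $\ba$, which does not affect the convergence of the integral. We do not know whether it can be omitted. For a rate behaving like $t^{-\alpha}(\log t)^{-\lambda}$, Theorem~\ref{A} applies if $\alpha>3/4$, or if $\alpha=3/4$ and $\lambda>3/4$. Theorem~\ref{B} applies in all the other cases.

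Unlike~\cite{Sca24}, Theorem~\ref{A} gives no asymptotic phase, discards a null set, and assumes non-degeneracy. All three are unavoidable once $\ba$ is not integrable. Indeed, we can then choose a smooth $c(t)$, bounded by a small multiple of $\ba(|t|)$, whose primitive is small and has no limit as $t\to+\infty$.
\begin{itemize}
\item For $f=c(t)p_1$, the phase $q(t)-t\omega(p_+)$ has no limit.
\item Let $\dot P=-2\pi c(t)e_1$ and $\dot Q=\omega(P)$. Then $(Q,P)$ is a solution for $f=c(t)\sin2\pi(q_1-Q_1(t))$, and $P$ has no limit.
\item For $h=\omega\cdot p$ and $f=c(t)\sin2\pi(q_1-\omega_1t)$, the action of almost every global solution has no limit.
\end{itemize}

We deduce Theorems~\ref{A} and~\ref{B} from two statements about finite time intervals.

\begin{theorem}\label{T1}
Let $h$ be as in~\eqref{H1}, let $K\subset B$ be a closed ball, and let $f\in\mathcal C$ vanish for $p\notin K$. Suppose that $|f^t|_{C^2}\le\eps$ on an interval $J$ of length at most $\eps^{-2/3}$. Then the solutions of $h+f$ satisfy
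\[
\|p(t)-p(s)\|_{L^1}\le C(h,K)\,\eps\,|t-s|^{1/2}\qquad\text{for all }s,t\in J .
\]
\end{theorem}

For $k\in\Z^n$, let $\Psi_k^d$ be the local flow at time $d$ of the vector field $k/(k\cdot\partial_p^2h(p)k)$, on the subset of $B$ where the denominator does not vanish.

\begin{theorem}\label{T2}
Let $h\in C^\infty(B)$, $p_*\in B$ and $k\in\Z^n$, with $k\cdot\partial_p^2h(p_*)k\ne0$. There are a ball $U$ centred at $p_*$ and a number $d_0>0$ with the following property.

Let $\ba$ be a rate satisfying~\eqref{slow}, let $r\ge2$, $T\ge0$, $|d|\le d_0$, $\delta>0$, and let $A\subset\T^n\times U$ be measurable. Then there are $T'>T$, a function $f\in C_c^\infty(\M\times(T,T'))$ with $|f^t|_{C^r}\le\ba(t)$, and a set $A'\subset A$ with $\Leb(A')\ge10^{-4}\,\Leb(A)$, such that every solution of $h+f$ lying in $A'$ at time $T$ satisfies
\[
|p(T')-\Psi_k^d(p(T))|<\delta .
\]
\end{theorem}

\subsection{Near integrable case}

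Given $\eps>0$ and $\alpha>3/4$, we consider
\begin{equation}\label{H2}
\begin{cases}
H(q,p,t)=h(p)+R(q,p)+f(q,p,t),\\
h\text{ as in~\eqref{H1}},\quad D\subset B\text{ compact},\\
R\in C^\infty(\M)\text{ vanishes with all its derivatives on }\T^n\times D,\\
f\in\mathcal C,\quad |f^t|_{C^2}\le\eps(1+|t|)^{-\alpha}.
\end{cases}\tag{$**$}
\end{equation}
As in~\cite{Sca24}, the model for $h+R$ is P\"oschel's normal form~\cite{Pos82} of a nearly integrable Hamiltonian, in which $\T^n\times D$ is a union of KAM tori.

\begin{theoremx}\label{C}
Let $H$ be as in~\eqref{H2}.
\begin{enumerate}
\item Suppose that $\Leb(B\setminus D)<\mu$ and that $\eps$ is small enough with respect to $h,R,D,\alpha$ and $\mu$. Then the set $\mathcal W$ of biasymptotic solutions with $p_-,p_+\in D$ satisfies $\Leb(\M\setminus\mathcal W)<\mu$.
\item Let $\eps$ be arbitrary and suppose that the flow is complete. Then, for every Borel set $E\subset D$,
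\[
\Leb\{p_+\in E\}=\Leb\{p_-\in E\}=\Leb(E).
\]
\end{enumerate}
\end{theoremx}

By Theorem~\ref{B}, both statements are false for $\alpha=3/4$, already when $R=0$.

\subsection{Stability time}

\begin{theoremx}\label{D}
Let $H$ be as in~\eqref{H1} with $\ba\equiv\eps$, and let $K\subset B$ be a closed ball. There are $C,\rho_0>0$, depending only on $h$ and $K$, such that for all $T>0$ and $0<\rho\le\rho_0$,
\[
\Leb\big\{p(0)\in K,\ |p(t)-p(0)|\ge\rho\text{ for some }|t|\le T\big\}\le\frac C\rho\big(\eps^{1/3}+\eps^{4/3}T\big).
\]
Conversely, let $h$ be smooth and $r\ge2$. There are $c,C>0$ such that, for all small $\eps$, some smooth $f$ with $\sup_t|f^t|_{C^r}\le\eps$ gives $|p(C\eps^{-4/3})-p(0)|\ge c$ on a set of measure at least $c$.
\end{theoremx}

Analyticity does not improve the exponents: a single harmonic suffices.

\begin{theoremx}\label{E}
Let $H=\frac12p^2+\mathrm{Re}\big(A(t)e^{2\pi iq}\big)$ on $\T\times\R$. There is $c>0$ such that the following holds for all small $\eps$.
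\begin{enumerate}
\item For some real-analytic $A:\R\to\mathbb C$ with $|A|\le\eps$, the inequality $p(t)-p(0)\ge c\eps^{4/3}t-\eps^{2/3}$ holds for all $t\ge0$ on a subset of $\T\times[0,2]$ of measure at least $c$.
\item For some smooth $A$ with $|A(t)|\le\eps(1+|t|)^{-3/4}$, the action has no limit as $t\to+\infty$ on a set of measure at least $c$.
\end{enumerate}
\end{theoremx}

If $z(t)$ is a solution for $H(z,t)$, then $z(-t)$ is a solution for $-H(z,-t)$. Hence it is enough to give the proofs for positive times.

\section{Functional setting}

Let $\ell\ge1$. For $y=(\xi,\eta)\in\R^n\times\R^n$ we put $|y|_\ell=|\xi|+\ell|\eta|$, and we denote by $d_\ell$ the induced distance on $\T^n\times\R^n$. For a continuous function $G$ on $\T^n\times\R^n$, let
\[
\|G\|_\ell=\|G\|_{L^2}+\sup_{0<|y|_\ell\le1}|y|_\ell^{-1/2}\,\|G(\cdot+y)-G\|_{L^2}.
\]
In this section $\omega\in\R^n$ is an independent variable.

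\begin{proposition}\label{planch}
Let $F(q,\omega,t)$ and its first derivatives in $(q,\omega)$ be continuous on $\T^n\times\R^n\times[0,\ell]$. Suppose that $F$ has zero mean in $q$, vanishes for $|\omega|\ge\Upsilon$, and satisfies $|F^t|_{C^1}\le\eps$. Then
\[
G(q,\omega)=\int_0^\ell F(q+t\omega,\omega,t)\,dt\quad\text{satisfies}\quad\|G\|_\ell\le C(n,\Upsilon)\,\eps\,\ell^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $F_k(\omega,t)$, $k\ne0$, be the Fourier coefficients of $F$. For a bounded function $m_k$ on $[0,\ell]$, put
\[
I_k(\omega)=\int_0^\ell m_k(t)F_k(\omega,t)e^{2\pi it\,k\cdot\omega}\,dt .
\]
Write $\omega=\omega'+se$, with $e=k/|k|$ and $\omega'\perp e$. We have $F_k(\omega'+se,t)=\int_{-\Upsilon}^s\partial_eF_k(\omega'+\sigma e,t)\,d\sigma$. Hence the Cauchy--Schwarz inequality gives
\[
|I_k(\omega'+se)|^2\le2\Upsilon\int_{-\Upsilon}^{\Upsilon}\Big|\int_0^\ell m_k(t)\,\partial_eF_k(\omega'+\sigma e,t)\,e^{2\pi it|k|s}\,dt\Big|^2d\sigma .
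\]
We integrate in $s$ by Plancherel's theorem, then integrate in $\omega'$ and sum over $k$:
\begin{equation}\label{pl}
\sum_{k\ne0}\|I_k\|_{L^2}^2\le2\Upsilon\sup_{k,t}\frac{|m_k(t)|^2}{|k|}\int_0^\ell\|\partial_\omega F^t\|_{L^2}^2\,dt\le C\eps^2\ell\,\sup_{k,t}\frac{|m_k(t)|^2}{|k|}.
\end{equation}
The choice $m_k=1$ bounds $\|G\|_{L^2}$. Next, let $|y|_\ell\le1$. We have
\[
G(q+\xi,\omega+\eta)=\int_0^\ell F(q+t\omega+\xi+t\eta,\ \omega+\eta,\ t)\,dt .
\]
Replacing the second argument of $F$ by $\omega$ changes this by at most $C\eps\ell|\eta|\le C\eps|y|_\ell^{1/2}$ in $L^2$. After this replacement, the difference with $G$ has Fourier coefficients $I_k$ with $m_k(t)=e^{2\pi ik\cdot(\xi+t\eta)}-1$. Since $|m_k|^2\le4\pi|k||y|_\ell$, we conclude by~\eqref{pl}.
\end{proof}

\begin{proposition}\label{twopoint}
Let $\|G\|_\ell<\infty$ and $0<\varrho\le1/2$. There is a function $g_\varrho\ge0$ with $\|g_\varrho\|_{L^2}\le C(n)\varrho^{1/2}\|G\|_\ell$ such that
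\[
|G(x)-G(x')|\le g_\varrho(x)+g_\varrho(x')\qquad\text{whenever }d_\ell(x,x')\le\varrho .
\]
\end{proposition}

\begin{proof}
Let $g_\varrho(x)$ be $4^n$ times the mean of $|G(x+y)-G(x)|$ over $|y|_\ell\le2\varrho$. Minkowski's inequality gives the $L^2$ bound. If $x'=x+y_0$ with $|y_0|_\ell\le\varrho$, then
\[
|G(x)-G(x')|\le|G(x+y)-G(x)|+|G(x'+y-y_0)-G(x')| ,
\]
and we average over $|y|_\ell\le\varrho$.
\end{proof}

\section{Solutions asymptotic to invariant tori}

We collect three elementary facts related to Definition~\ref{def}.

\begin{proposition}\label{basic}
Let $H\in\mathcal C$, and let $h$ be as in~\eqref{H1}.
\begin{enumerate}
\item Suppose that $p(t)\to p_+$ and $\dot q(t)\to\omega(p_+)$, as happens in Theorems~\ref{A} and~\ref{C}. Then a lift of $q$ satisfies $q(t)/t\to\omega(p_+)$. If the limit torus is non-resonant, the time average along the solution of any continuous function on $\M$ tends to its mean on this torus.
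\item For every Borel set $E\subset B$ we have $\Leb\{p_+\in E\}\le\Leb(E)$, with equality if $p_+$ is defined almost everywhere.
\item Suppose that $H=h+f$ with $|f^t|_{C^1}\to0$. If $p(t)$ accumulates on every point of $B$ as $t\to+\infty$, then the solution accumulates on every point of $\M$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{1.} The first claim is clear. For $k\ne0$, the bounded function $e_k(t)=e^{2\pi ik\cdot q(t)}$ satisfies $\dot e_k=2\pi i\,k\cdot\omega(p_+)\,e_k+o(1)$. Hence its time average tends to zero, and the second claim follows.

\textit{2.} If $E$ is open and $p_+\in E$, then $p(m)\in E$ for all large integers $m$. Fatou's lemma and Liouville's theorem give the inequality, which extends to Borel sets by outer regularity. For the equality, apply it also to $B\setminus E$.

\textit{3.} The set of accumulation points is closed and meets every torus. It is invariant under the flow of $h$, by continuous dependence on the vector field. So it contains all the non-resonant tori. These are dense, because $\omega$ is a local diffeomorphism.
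\end{proof}

\section{Proof of Theorem~\ref{A} assuming Theorem~\ref{T1}}\label{secA}

\begin{lemma}\label{sum}
Let $H$ be as in~\eqref{H1}, and let $f$ vanish for $p$ outside a closed ball $K\subset B$. For $0\le T<T'\le+\infty$,
\[
\Big\|\sup_{T\le t<T'}|p(t)-p(T)|\Big\|_{L^1}\le C(h,K)\Big(\ba(T)^{1/3}+\int_T^{T'}\ba^{4/3}\Big).
\]
If $\int_0^{+\infty}\ba^{4/3}<\infty$, then $p_+$ is defined almost everywhere.
\end{lemma}

\begin{proof}
Since $B$ is bounded, we may assume $\ba(T)\le1$. Put $t_0=T$, $x_i=\ba(t_i)^{2/3}$ and $t_{i+1}=t_i+1/x_i$. Then $t_i\to+\infty$. By Theorem~\ref{T1} and by $\dot p=-\partial_qf$,
\[
\|p(t_{i+1})-p(t_i)\|_{L^1}\le Cx_i,\qquad\sup_{t_i\le t\le t_{i+1}}|p(t)-p(t_i)|\le C\ba(T)^{1/3}.
\]
As $\ba$ is non-increasing,
\[
2x_{i+1}\le x_i+\frac{x_{i+1}^2}{x_i}\le x_i+\int_{t_i}^{t_{i+1}}\ba^{4/3}.
\]
Summing, we get $\sum_{i=0}^Nx_i\le2x_0+\int_T^{t_N}\ba^{4/3}$ for every $N$, and the estimate follows.

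If the integral converges, the oscillation of $p$ on $[T,+\infty)$ tends to zero in $L^1$ as $T\to+\infty$. Being monotone in $T$, it tends to zero almost everywhere.
\end{proof}

Now let $H$ be as in Theorem~\ref{A}, and let $K\subset B$ be a closed ball. Choose $\rho_0>0$ and $\psi\in C_c^\infty(B)$ equal to $1$ on the $2\rho_0$-neighbourhood of $K$. A solution of $h+\psi f$ which starts in $\T^n\times K$ is a solution of $H$ as long as its action has moved by at most $\rho_0$. We apply Lemma~\ref{sum} to $h+\psi f$ and use Markov's inequality. It follows that the solutions of $H$ lying in $\T^n\times K$ at time $T$ exist for all later times and have a limit $p_+\in B$, except for a set of measure at most
\[
e(T)=C(h,K)\Big(\ba(T)^{1/3}+\int_T^{+\infty}\ba^{4/3}\Big).
\]
Taking $T=0$, in both time directions, gives the estimate for $\mathcal W$.

Let $N$ be the set of solutions which are defined for all $t\ge0$ and are not positively asymptotic to a torus. Measuring $N$ at time $T$, we find $\Leb(N)\le\Leb(B\setminus K)+e(T)$. We let $T\to+\infty$, and then let $K$ exhaust $B$. This gives $\Leb(N)=0$. Finally, the resonant actions form a null set, so the limit torus is almost always non-resonant by Proposition~\ref{basic}. \qed

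\section{Proof of Theorem~\ref{T1}}

\subsection{Outline of the proof of Theorem~\ref{T1}}

Let $z(t)=(q(t),p(t))$, and let $\phi^t(q,p)=(q+t\omega(p),p)$ be the unperturbed flow. Both are measure-preserving maps of $\M$. For $s<t$ in $J$, put
\[
G_{s,t}=-\int_s^t\partial_qf^\tau\circ\phi^{\tau-s}\,d\tau,\qquad E_{s,t}=p(t)-p(s)-G_{s,t}\circ z(s).
\]
Proposition~\ref{planch} bounds $G_{s,t}$. To bound the error $E_{s,t}$, we halve the interval repeatedly. Each halving produces the difference of one function $G$ at two nearby points. Both points are uniformly distributed, so $L^2$ information on $G$ controls this difference, and no derivative of the perturbed flow is needed. In this section, constants depend only on $h$ and $K$.

\subsection{The force integrated along the unperturbed flow}

\begin{lemma}\label{comp}
Let $G=G_{s,t}$ with $\ell=t-s\ge1$. Then $\|G\|_{L^2}\le C\eps\ell^{1/2}$. Moreover, for all measure-preserving maps $\Phi,\Phi'$ of $\M$,
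\[
\|G\circ\Phi-G\circ\Phi'\|_{L^1}\le C\eps\ell^{1/2}\,\|d_\ell(\Phi,\Phi')\|_{L^1}^{2/5}.
\]
\end{lemma}

\begin{proof}
Cover $K$ by finitely many balls $U_i$, each relatively compact in a ball $U_i'\Subset B$ such that $\omega$ is a diffeomorphism near $\overline{U_i'}$. Let $\psi_i\in C_c^\infty(U_i)$ satisfy $\sum\psi_i=1$ on $K$. Since $\partial_qf$ has zero mean in $q$, Proposition~\ref{planch} applies to $\psi_iG$ in the coordinates $(q,\omega(p))$ on $\T^n\times U_i'$. This gives the $L^2$ bound.

For a small constant $\varrho_0$, two points at $d_\ell$-distance at most $\varrho_0$ are either both in $\T^n\times U_i'$ or both outside $\T^n\times U_i$. The change of coordinates distorts $d_\ell$ and the measure by bounded factors. So, for each $\varrho\le\varrho_0$, Proposition~\ref{twopoint} yields a function $g_\varrho$ on $\M$ such that
\[
\|g_\varrho\|_{L^2}\le C\eps\ell^{1/2}\varrho^{1/2},\qquad|G(x)-G(x')|\le g_\varrho(x)+g_\varrho(x')\ \text{ if }d_\ell(x,x')\le\varrho .
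\]
Put $d=d_\ell(\Phi,\Phi')$ and $m=\|d\|_{L^1}$. Since $\M$ has finite measure,
\[
\Leb\{d>\varrho/2\}^{1/2}\le C\,\Leb\{d>\varrho/2\}^{2/5}\le C(m/\varrho)^{2/5}.
\]
By the Cauchy--Schwarz inequality, the integral of $|G\circ\Phi-G\circ\Phi'|$ over $\{\varrho/2<d\le\varrho\}$ is at most $C\eps\ell^{1/2}\varrho^{1/10}m^{2/5}$. We sum over $\varrho=2^{-j}\varrho_0$, $j\ge0$. The remaining integral, over $\{d>\varrho_0\}$, is at most $C\|G\|_{L^2}m^{2/5}$.
\end{proof}

\subsection{Dyadic summation}

Let
\[
S=\sup_{s<t\text{ in }J}\frac{\|p(t)-p(s)\|_{L^1}}{\eps(t-s)^{1/2}} .
\]
Since $|\dot p|\le C\eps$, this number is finite, and the quotient is at most $C$ when $t-s\le2$. An action is either constant or always in $K$, so $|\omega(p(\tau))-\omega(p(s))|\le C|p(\tau)-p(s)|$. Hence, for $u=s+\ell$ in $J$,
\begin{equation}\label{dist}
d_\ell\big(z(u),\phi^\ell\circ z(s)\big)\le C\int_s^u|p(\tau)-p(s)|\,d\tau+C\eps\ell+\ell\,|p(u)-p(s)| .
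\end{equation}
For $\ell\ge1$, the $L^1$ norm of the right-hand side is at most $C(1+S)\eps\ell^{3/2}$.

Let $t=u+\ell\in J$. From $G_{s,t}=G_{s,u}+G_{u,t}\circ\phi^\ell$ we get
\[
E_{s,t}-E_{s,u}-E_{u,t}=G_{u,t}\circ z(u)-G_{u,t}\circ\phi^\ell\circ z(s).
\]
By Lemma~\ref{comp} and~\eqref{dist},
\begin{equation}\label{sew}
\|E_{s,t}-E_{s,u}-E_{u,t}\|_{L^1}\le C(1+S)^{2/5}\eps^{7/5}\ell^{11/10}.
\end{equation}
On an interval of length at most $2$, the perturbed and unperturbed solutions differ by $O(\eps)$, so the corresponding error $E$ is $O(\eps^2)$.

Now let $\ell=t-s>2$, and choose $N$ with $1\le2^{-N}\ell<2$. We halve $[s,t]$ $N$ times and apply~\eqref{sew} at each step:
\begin{align*}
\|E_{s,t}\|_{L^1}&\le C\eps^2\ell+C(1+S)^{2/5}\eps^{7/5}\sum_{j=1}^N2^j(2^{-j}\ell)^{11/10}\\
&\le C\eps\ell^{1/2}\Big(\eps\ell^{1/2}+(1+S)^{2/5}(\eps\ell^{3/2})^{2/5}\Big).
\end{align*}
By assumption $\eps\ell^{3/2}\le1$. Adding the bound for $G_{s,t}\circ z(s)$, we obtain $S\le C+C(1+S)^{2/5}$. Therefore $S\le C$. \qed

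\section{Proof of Theorem~\ref{B} assuming Theorem~\ref{T2}}

Fix $\ba$ and $r$. We call $f\in C_c^\infty(\M\times(T,T'))$ \emph{admissible} if $|f^t|_{C^r}\le\ba(t)$. Admissible perturbations on consecutive intervals can be concatenated.

\begin{lemma}\label{visit}
Let $O\subset B$ be open and non-empty, and let $T\ge0$ and $\eta>0$. There is an admissible perturbation on some interval $(T,T')$ such that all solutions, except for a set of measure at most $\eta$, visit $\T^n\times O$ during $[T,T']$.
\end{lemma}

\begin{proof}
We call $p\in B$ \emph{good} if there are a neighbourhood $V$ of $p$ and $c>0$ with the following property. For every starting time and every measurable $A\subset\T^n\times V$, some admissible perturbation carries a subset of $A$ of measure at least $c\,\Leb(A)$ into $\T^n\times O$. The set of good points is open and contains $O$.

Let $p_*\in B$ be in its closure. The vectors $k$ with $k\cdot\partial_p^2h(p_*)k\ne0$ form a non-empty open cone, which contains linearly independent integer vectors $k_1,\dots,k_n$. The map
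\[
(d_1,\dots,d_n)\longmapsto\Psi_{k_n}^{d_n}\circ\dots\circ\Psi_{k_1}^{d_1}(p_*)
\]
is a local diffeomorphism at $0$. So its value is a good point for some arbitrarily small $(d_1,\dots,d_n)$. By Theorem~\ref{T2}, if $p$ is near $p_*$, $d$ is small and $\Psi_{k_i}^d(p)$ is good, then $p$ is good. Using this $n$ times, we see that $p_*$ is good. As $B$ is connected, every point is good.

Choose a compact set $K\subset B$ with $\Leb(B\setminus K)\le\eta/2$. Cover it by neighbourhoods $V_1,\dots,V_N$ as above, with a common constant $c$. Suppose that, at the current time, the solutions which have not yet visited $\T^n\times O$ have measure greater than $\eta$. Then those lying in some $\T^n\times V_i$ have measure at least $\eta/(2N)$. A further admissible perturbation reduces the measure of the remaining solutions by at least $c\eta/(2N)$. The process ends after finitely many steps.
\end{proof}

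Let $(O_i)_{i\ge1}$ run through a countable base of non-empty open subsets of $B$, each appearing infinitely often. On consecutive intervals of length at least $1$, we apply Lemma~\ref{visit} with $O=O_i$, $\eta=2^{-i}$, the rate $\ba/i$ and the regularity $r+i$. The resulting $f$ is smooth and satisfies item 1 of Theorem~\ref{B}. Over bounded time intervals it has compact support in $\M$, so the flow is complete. By the Borel--Cantelli lemma, the action of almost every solution accumulates on every point of $B$. We conclude by item 3 of Proposition~\ref{basic}. \qed

\section{Proof of Theorem~\ref{T2}}\label{secT2}

\subsection{Outline of the proof of Theorem~\ref{T2}}

The perturbation is a succession of \emph{pulses}. A pulse of length $L$ is a wave of amplitude $L^{-3/2}$ whose speed sweeps through an interval of frequencies. Each solution resonates with it once and receives a kick of size $1/L$, which we can prescribe as a function of a certain phase. We choose the kick so that two successive phases evolve by a rotation of angle $\pi/2$. The solutions whose phases lie in a small disc then stay near this disc, and gain $1/L$ in frequency at every pulse. Their speed is $L^{-2}$, which is the amplitude to the power $4/3$.

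As $\ba$ decreases, $L$ must increase, and the distance covered at a single scale may tend to zero. So we have to pass from $L$ to $3L$ while keeping almost all the selected solutions. We first change the sweep rate slowly. Then we cut the disc into small squares and rearrange them into the three ellipses which form the disc of the next scale.

\subsection{Preliminary settings}

Put
\[
\vartheta=k\cdot(q-t\omega(p_*))\in\T,\quad\nu=k\cdot(\omega(p)-\omega(p_*)),\quad w=\frac1{k\cdot\partial_p^2h(p)k},\quad b=k\cdot\partial_pw .
\]
Note that $k\cdot\partial_p\nu=1/w$. Choose balls $U\Subset U_0\Subset U_1\Subset U_2\Subset B$ centred at $p_*$, such that $w$ is defined and $|\nu|<1/20$ on $\overline{U_2}$. We fix the following functions:
\begin{itemize}
\item $\psi\in C_c^\infty(U_2)$, equal to $1$ on $U_1$;
\item $\chi\in C_c^\infty(-1/20,1/20)$, with $0\le\chi\le1$ and $\chi(0)=1$;
\item for $\sigma\in\{-1,0,1\}$, a function $F_\sigma\in C^\infty(\T)$ with zero mean, such that $F_\sigma(x)=\sigma-2x$ for $|x|\le2/5$.
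\end{itemize}
A \emph{profile} is a function $F=F_\sigma+g$, where $g\in C^\infty(\T)$ has zero mean and $|g|_{C^{r+1}}\le1$.

In this section, the constants $C$, $C_0$ and those in $O(\cdot)$ depend only on $h,k,p_*$ and the choices above. In particular they do not depend on $r$ or $\ba$. The parameter $L$ is always large, and how large may depend on $r$. For $L\le\Lambda\le3L$, we define
\[
Z_{L,\Lambda}=(z_1,z_2)=\Big(\vartheta+\frac{\Lambda\nu^2}2-\frac{L\nu}2,\ \ \vartheta+\frac{\Lambda\nu^2}2+\frac{L\nu}2\Big)\in\T^2 .
\]
We represent $\T^2$ by $[-1/2,1/2)^2$, and denote by $\D_\rho$ the closed disc of radius $\rho$ centred at $0$.

\subsection{The effect of one pulse}

\begin{lemma}\label{pulse}
Let $F$ be a profile, $L\le\Lambda\le3L$, and let $I$ be an open interval of length $L$. There is $f\in C_c^\infty(\M\times I)$ with
\begin{equation}\label{size}
|f^t|_{C^r}\le C(r)L^{-3/2}
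\end{equation}
and the following property. Consider a solution with $p\in U_0$ at the beginning of $I$. Then $\dot p=\dot\nu\,w(p)k$ on $I$. Moreover, the values $(z_1,z_2,\nu)$ and $(z_1^+,z_2^+,\nu^+)$ of $(Z_{L,\Lambda},\nu)$ at the beginning and at the end of $I$ satisfy
\begin{equation}\label{kick}
z_1^+=z_2+O(1/L),\qquad L(\nu^+-\nu)=F(z_2)+O(1/L).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Construction.} We first find a real function $v$ on $\T$, with zero mean, such that
\begin{equation}\label{abel}
\int_\R\chi(\zeta)\,v'\big(x-\Lambda\zeta^2/2\big)\,d\zeta=F(x)/L .
\end{equation}
On Fourier coefficients this reads $2\pi im\,J(m\Lambda)\,\hat v_m=\hat F_m/L$, where $J(\lambda)=\int\chi(\zeta)e^{-\pi i\lambda\zeta^2}d\zeta$. By stationary phase, $|J(\lambda)|\ge\frac12|\lambda|^{-1/2}$ for large $|\lambda|$. Hence $|\hat v_m|\le C(L|m|)^{-1/2}|\hat F_m|$. So $v$ is smooth, and
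\[
|v|_{C^2}\le CL^{-1/2},\qquad|v|_{C^r}\le C(r)L^{-1/2}.
\]
Define $u(\xi,\zeta)$ on $\T\times\R$ by the implicit equation $u=-\chi(\zeta)\,v(\xi+u)$. This function is smooth, obeys bounds of the same form as $v$, and vanishes where $\chi$ does. Let $s$ be the time measured from the centre of $I$. We put
\[
f=\frac{\psi(p)w(p)}\Lambda\,u(\xi,\zeta),\qquad\xi=\vartheta-\frac{s^2}{2\Lambda},\qquad\zeta=\nu-\frac s\Lambda .
\]
On the support of $f$ we have $|s|\le\Lambda/10<L/2$, and~\eqref{size} holds.

\textit{Reduced equations.} The action moves by $O(L^{-1/2})$ during $I$, so it stays in $U_1$. There Hamilton's equations give $\dot p=-\Lambda^{-1}u_\xi\,wk$, and therefore
\[
\dot\nu=-\frac{u_\xi}\Lambda,\qquad\dot\zeta=-\frac{1+u_\xi}\Lambda,\qquad\dot\xi=\zeta+\frac{u_\zeta+bu}\Lambda .
\]
Thus $\zeta$ decreases, from a value greater than $1/20$ to a value less than $-1/20$. We use it as the independent variable. Put
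\[
\phi=\xi+u,\qquad E=\phi+\Lambda\zeta^2/2 .
\]
The equations give $\dot E=\Lambda^{-1}(1+u_\xi)\,bu$. The definition of $u$ gives $u=-\chi v(\phi)$ and $(1+u_\xi)^{-1}=1+\chi v'(\phi)$. Hence we have exactly
\begin{equation}\label{red}
\frac{dE}{d\zeta}=b\chi\,v(\phi),\qquad\frac{d\nu}{d\zeta}=-\chi\,v'(\phi),\qquad\phi=E-\frac{\Lambda\zeta^2}2 .
\end{equation}
Where $\chi=0$ we have $E=\vartheta-s\nu+\Lambda\nu^2/2$. So $E=z_2$ at the beginning of $I$, and $E=z_1^+$ at the end.

\textit{Estimates.} Let $g$ be a continuous function on $\T$ with zero mean. We claim that, along the solution,
\begin{equation}\label{osc}
\Big|\int_{\zeta_1}^{\zeta_2}b\chi\,g(\phi)\,d\zeta\Big|\le CL^{-1/2}|g|_{C^0}\qquad\text{for all }\zeta_1,\zeta_2 .
\end{equation}
The region $|\zeta|\le L^{-1/2}$ is estimated trivially. Outside it, we take a periodic primitive $G$ of $g$ with $G(0)=0$, and write
\[
g(\phi)=\frac1{\Lambda\zeta}\Big(g(\phi)\frac{dE}{d\zeta}-\frac d{d\zeta}G(\phi)\Big).
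\]
The first term is $O(|g|_{C^0}/L)$. We integrate the second by parts. Since $dp/d\zeta$ is bounded, the supremum and the total variation of $b\chi/(\Lambda\zeta)$ on this region are $O(L^{-1/2})$. This proves~\eqref{osc}.

Taking $g=v$, we get $E=z_2+O(1/L)$ throughout $I$. This gives the first half of~\eqref{kick}.

Next, let $\phi_0=z_2-\Lambda\zeta^2/2$, so that $\phi-\phi_0=O(1/L)$. By~\eqref{abel} and~\eqref{red},
\[
\nu^+-\nu-\frac{F(z_2)}L=\int_\R\chi\,\big(v'(\phi)-v'(\phi_0)\big)\,d\zeta .
\]
The integrand is $O(L^{-3/2})$, so the region $|\zeta|\le L^{-1/2}$ contributes $O(L^{-2})$. Outside it, we use the following consequence of~\eqref{red}:
\[
v'(\phi)-v'(\phi_0)=\frac1{\Lambda\zeta}\frac{dP}{d\zeta},\qquad P=v(\phi_0)-v(\phi)+\int_0^\zeta b\chi\,(vv')(\phi).
\]
The function $vv'$ has zero mean and size $O(1/L)$. Hence $P=O(L^{-3/2})$ by~\eqref{osc}. An integration by parts shows that this region also contributes $O(L^{-2})$.
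\end{proof}

We call this perturbation a pulse with length $L$, sweep parameter $\Lambda$ and profile $F$. Pulses will always be placed on adjacent intervals.

Let $\mathcal R(z_1,z_2)=(z_2,-z_1)$. Since $z_2-z_1=L\nu$ modulo $1$, \eqref{kick} gives $z_2^+=2z_2-z_1+F(z_2)+O(1/L)$. Suppose that $F=F_\sigma+g$ and $|z_2|\le2/5$. As $\sigma$ is an integer, we obtain on $\T^2$
\begin{equation}\label{rot}
\big|(z_1^+,z_2^+)-\mathcal R\big(z_1-g(z_2),z_2\big)\big|\le C_0/L .
\end{equation}

By Lemma~\ref{pulse}, a pulse changes any action in $U_0$ by $O(1/L)$. We can therefore fix $d_0>0$ with two properties:
\begin{itemize}
\item $2C_0d_0\le1/200$;
\item along any sequence of long pulses with $\sum1/L\le2d_0$, every solution starting in $\T^n\times U$ has its action in $U_0$ at the end of each pulse.
\end{itemize}
In the next three lemmas, the solutions are understood to satisfy $p\in U_0$ at the beginning of each pulse.

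\subsection{Acceleration}

\begin{lemma}\label{acc}
Let $\sigma=\pm1$ and $\rho\le1/50$. Apply four pulses with $\Lambda=L$ and profile $F_\sigma$. If $Z_{L,L}\in\D_\rho$ at the beginning, then $Z_{L,L}\in\D_{\rho+4C_0/L}$ at the end, and $\nu$ has changed by $4\sigma/L+O(L^{-2})$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{rot}. Up to $O(1/L)$, the four arguments of $F_\sigma$ are $z_2,-z_1,-z_2,z_1$. Their sum is zero, so the second claim follows from~\eqref{kick}.
\end{proof}

\subsection{Change of scale}

\begin{lemma}\label{ramp}
Let $0<\gamma\le1/6$ and $\rho\le1/50$. There is a sequence of $M=\lceil L^{1/2+\gamma}\rceil$ pulses of length $L$ such that, if $Z_{L,L}\in\D_\rho$ at the beginning, then $Z_{L,3L}\in\D_{\rho+CL^{-\gamma}}$ at the end.
\end{lemma}

\begin{proof}
Fix a smooth $\Theta:\R\to[1,3]$, equal to $1$ on $(-\infty,1/3]$ and to $3$ on $[2/3,+\infty)$. Put $\Lambda_m=L\Theta(m/M)$ and $\Delta_m=\Lambda_{m+1}-\Lambda_m$. The sequence $\Delta_m$ and its first and second differences are $O(L/M)$, $O(L/M^2)$ and $O(L/M^3)$ respectively. For $1\le m\le M$, the $m$-th pulse has sweep parameter $\Lambda_m$ and profile $F_0$.

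For $0\le m\le M$, let $\nu_m$ and $x_{m+1}$ be the values, after $m$ pulses, of $\nu$ and of the second coordinate of $Z_{L,\Lambda_{m+1}}$. Let $x_0$ be the initial first coordinate of $Z_{L,L}$. Then $Z_{L,L}=(x_0,x_1)$ at the beginning, and $Z_{L,3L}=(x_M,x_{M+1})+O(1/L)$ at the end. By~\eqref{kick},
\[
x_{m+1}-x_m=L\nu_m+\tfrac12\Delta_m\nu_m^2+O(1/L)\pmod 1,\qquad L(\nu_m-\nu_{m-1})=F_0(x_m)+O(1/L).
\]
Suppose that $|x_0|,\dots,|x_m|\le1/10$. Subtracting consecutive relations, we obtain for $1\le i\le m$
\begin{equation}\label{rec}
x_{i+1}+x_{i-1}=\mu_ix_i+\lambda_i+O(1/L),
\end{equation}
where
\[
\mu_i=-\frac{\Delta_i(\nu_i+\nu_{i-1})}L,\qquad\lambda_i=\frac{(\Delta_i-\Delta_{i-1})\nu_{i-1}^2}2 .
\]
We have $\nu_i-\nu_{i-1}=O(1/L)$ and $M\le L$. Hence $\mu_i$ and $\lambda_i$ are $O(L/M^2)$, and their first differences are $O(L/M^3)$. The right-hand side of~\eqref{rec} is small and the left-hand side has modulus at most $3/5$. So \eqref{rec} holds in $\R$, and not only modulo $1$.

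Let $Q_i(x,y)=x^2+y^2-\mu_ixy-\lambda_i(x+y)$. Then
\[
Q_i(x_i,x_{i+1})-Q_i(x_{i-1},x_i)=(x_{i+1}-x_{i-1})(x_{i+1}+x_{i-1}-\mu_ix_i-\lambda_i)=O(1/L),
\]
and $Q_{i+1}-Q_i=O(L/M^3)$ on the unit square. Summing over $i$, we get
\[
x_m^2+x_{m+1}^2\le\rho^2+C\big(M/L+L/M^2\big)\le\rho^2+CL^{-2\gamma}.
\]
In particular $|x_{m+1}|\le1/10$. By induction, the estimate holds up to $m=M$.
\end{proof}

\begin{lemma}\label{split}
Let $\rho\le1/50$ and $\eta=L^{-1/(4r+12)}$. There is a sequence of $O(L^{1/2})$ pulses of length $L$ such that, outside a set of solutions of measure $O(\eta)$, if $Z_{L,3L}\in\D_\rho$ at the beginning, then $Z_{3L,3L}\in\D_{\rho+7\eta}$ at the end.
\end{lemma}

\begin{proof}
All the pulses will have $\Lambda=3L$. We have $Z_{3L,3L}=\Pi\circ Z_{L,3L}$, where
\[
\Pi:\T^2\to\T^2,\qquad\Pi(z_1,z_2)=(2z_1-z_2,\,2z_2-z_1).
\]
The set $\Pi^{-1}\D_\rho$ consists of three ellipses with semi-axes $\rho$ and $\rho/3$, centred at $0$ and $\pm(1/3,-1/3)$. Its area is $\pi\rho^2$.

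\textit{Cells.} Divide the plane into the square cells of the grid $\eta\Z^2$. Call a cell \emph{marked} if it meets $\D_\rho$, and a \emph{target} if it meets $\Pi^{-1}\D_{\rho+2\eta}$. Comparing areas, there are at least as many targets as marked cells. All of them lie in the square $Q$ formed by the cells which meet $[-0.36,0.36]^2$. Since $\Pi$ is $3$-Lipschitz, it maps each target into $\D_{\rho+7\eta}$.

The \emph{core} of a cell is the set of its points at distance at least $2\eta^2$ from its boundary. For fixed $p$ and $t$, each coordinate of $Z_{L,3L}$ is uniformly distributed on $\T$ as $q$ varies. So the solutions for which $Z_{L,3L}$ initially lies in a marked cell, but not in its core, have measure $O(\eta)$. We discard them. It remains to send the marked cores into targets.

\textit{Moves.} We first ignore the error in~\eqref{rot}, and call the result the ideal motion. Take four pulses with profile $F_0$. If we add $g$ to the first profile, the ideal motion is
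\[
(z_1,z_2)\mapsto(z_1-g(z_2),z_2).
\]
If instead we add $g(-\,\cdot)$ to the second profile, it is
\[
(z_1,z_2)\mapsto(z_1,z_2-g(z_1)).
\]
Given a grid interval $I\subset[-0.38,0.38]$, choose $\Gamma\in C^\infty(\T)$ with zero mean and $|\Gamma|_{C^{r+1}}\le C(r)\eta^{-2r-2}$. We require that $\Gamma=0$ on $[-2/5,2/5]\setminus I$, and that $\Gamma=1$ at the points of $I$ at distance at least $\eta^2$ from its endpoints. Put $N=\lceil\eta^{-2r-2}\rceil$ and $g=\pm\eta\Gamma/N$. Then $|g|_{C^{r+1}}\le1$ for large $L$.

Repeating such a group of four pulses $N$ times translates the cores of one row, or of one column, by one cell in either direction. It fixes the other cores in $[-0.38,0.38]^2$. We call this a \emph{move}.

\textit{Rearrangement.} Regard a row move $X$ and a column move $Y$ as permutations of the cells of the plane, and let $c$ be their common cell. The commutator $XYX^{-1}Y^{-1}$ is the $3$-cycle $c\mapsto Xc\mapsto Yc\mapsto c$. So four moves cyclically permute any L-shaped triple of cells of $Q$, in either direction. Meanwhile the cells of $Q$ stay in $[-0.38,0.38]^2$.

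Any two adjacent cells of $Q$ belong to such a triple. Two cells of the triple are both marked or both unmarked, so cyclic permutations realize every rearrangement of its marks. Thus four moves suffice to exchange the marks of two adjacent cells.

Order the $O(\eta^{-2})$ cells of $Q$ along a path of adjacent cells. Then $O(\eta^{-4})$ exchanges bring all the marks onto targets. The total number of pulses is $O(\eta^{-4}N)=O(\eta^{-2r-6})=O(L^{1/2})$.

\textit{Errors.} Along the ideal motion of a marked core, a non-zero $g$ is only evaluated at points at distance at least $2\eta^2$ from $\eta\Z$. It is constant within distance $\eta^2$ of such a point. Suppose that the true and ideal positions are within $\eta^2$ of each other. Then, by~\eqref{rot}, the next pulse rotates their difference and adds at most $C_0/L$ to it. By induction, the difference remains $O(L^{-1/2})$, which is less than $\eta^2$. So the true final position lies in a target.
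\end{proof}

\subsection{Conclusion}

We may assume $d\ne0$ and $\Leb(A)>0$. Let $\sigma$ be the sign of $d$.

\textit{The selected solutions.} At the fixed time $T$, we have
\begin{equation}\label{equi}
\lim_{L\to\infty}\Leb\big(A\cap\{Z_{L,L}\in\D_{1/100}\}\big)=\pi\,10^{-4}\,\Leb(A).
\end{equation}
Indeed, let $(m_1,m_2)\in\Z^2\setminus\{0\}$. Then $m_1z_1+m_2z_2=(m_1+m_2)\vartheta+LP(\nu)$, where $P$ is a non-constant polynomial independent of $L$. Since $\nu$ is a submersion, $P(\nu)$ has an absolutely continuous distribution. By the Riemann--Lebesgue lemma, $\int_Ae^{2\pi i(m_1z_1+m_2z_2)}\to0$. So $Z_{L,L}$ becomes equidistributed on $\T^2$, which is~\eqref{equi}.

\textit{The time available at each scale.} With $C(r)$ as in~\eqref{size}, put for large $j$
\[
L_j=3^j,\qquad T_j=\sup\big\{0\le t\le L_j^2:\ \ba(t)\ge C(r)L_j^{-3/2}\big\}.
\]
A pulse of length $L_j$ which ends before $T_j$ satisfies $|f^t|_{C^r}\le\ba(t)$. The sequence $T_j$ is non-decreasing. Choose $0<\gamma\le1/6$ with $3/2+\gamma<3/(2\beta)$. The second condition in~\eqref{slow} gives
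\begin{equation}\label{time}
L_j^{3/2+\gamma}=o(T_j).
\end{equation}

We claim that $\sum T_jL_j^{-2}=\infty$. Otherwise $T_j<L_j^2$ for large $j$, and then $\ba<C(r)L_j^{-3/2}$ on $(T_j,+\infty)$. This gives
\[
\int_{T_j}^{T_{j+1}}\ba^{4/3}\le9\,C(r)^{4/3}\,T_{j+1}L_{j+1}^{-2},
\]
which is summable and contradicts~\eqref{slow}.

Since $L_{j+1}^{-2}=L_j^{-2}/9$, the series $\sum(T_j-T_{j-1})L_j^{-2}$ diverges as well. Hence
\[
N_j=\Big\lfloor\frac{T_j-T_{j-1}}{8L_j}\Big\rfloor\qquad\text{satisfies}\qquad\sum_j\frac{4N_j}{L_j}=\infty .
\]

\textit{The perturbation.} Let $j_0$ be large. Starting at time $T$, for $j=j_0,j_0+1,\dots$ we apply in turn, with $L=L_j$:
\begin{enumerate}
\item $N_j$ groups of four accelerating pulses, as in Lemma~\ref{acc};
\item the pulses of Lemma~\ref{ramp};
\item the pulses of Lemma~\ref{split}.
\end{enumerate}
We start with $\rho=1/100$, and use each lemma with the radius given by the preceding one. We stop after the first group at which the sum of $1/L$ over all accelerating pulses reaches $|d|$. This defines $T'$ and $f$. It remains to check the required properties. Below, $o(1)$ refers to $j_0\to\infty$.

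By~\eqref{time}, the pulses of length $L_j$ end before $T+T_j/2+CL_j^{3/2+\gamma}<T_j$. Hence $|f^t|_{C^r}\le\ba(t)$.

The sum of $1/L$ is $|d|+o(1)$ over the accelerating pulses, and at most $C\sum_{j\ge j_0}L_j^{\gamma-1/2}=o(1)$ over the others. So the total is less than $2d_0$, and the actions are in $U_0$ at the beginning of each pulse.

The radius increases in total by at most $2C_0d_0+o(1)$. So it stays below $1/50$, and the three lemmas apply.

Let $A'$ be the set of points of $A$ with $Z_{L_{j_0},L_{j_0}}\in\D_{1/100}$ at time $T$, whose solutions are never discarded in Lemma~\ref{split}. By Liouville's theorem, the discarded solutions have total measure $o(1)$. By~\eqref{equi}, $\Leb(A')\ge10^{-4}\Leb(A)$.

On $A'$, Lemma~\ref{acc} and~\eqref{kick} show that $\nu$ changes by $d+o(1)$, uniformly. Since $\dot p=\dot\nu\,w(p)k$, we obtain $p(T')=\Psi_k^{d+o(1)}(p(T))$. This proves Theorem~\ref{T2}. \qed

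\section{Proof of Theorem~\ref{C}}

The idea is to cut $R$ off outside a shrinking neighbourhood of $D$, which turns it into a decaying perturbation. We may assume $\alpha\le1$. Put
\[
2\kappa=4\alpha/3-1\in(0,\alpha/3],\qquad\varrho(t)=\eps^{1/4}(1+|t|)^{-\kappa}.
\]
Let $D_\varrho$ denote the open $\varrho$-neighbourhood of $D$. The constants below are uniform for $\eps\le1$, and may depend on $\eps$ if $\eps>1$.

Fix $\psi\in C_c^\infty(B)$ equal to $1$ on some $D_{\varrho_0}$. By mollifying a continuous function of $\mathrm{dist}(p,D)/\varrho(t)$, we obtain $\theta(p,t)\in\mathcal C$ which equals $1$ on $D_{\varrho(t)}$, vanishes outside $D_{5\varrho(t)}$, and satisfies $|\partial_p^i\theta|\le C\varrho(t)^{-i}$ for $i\le2$. As $R$ is flat on $\T^n\times D$, we have $|\psi\theta^tR|_{C^2}\le C_N\varrho(t)^N$ for every $N$. Hence
\[
\tilde H=h+\psi\,(\theta R+f)
\]
satisfies~\eqref{H1} with $\ba(t)=C\eps(1+t)^{-\alpha}$. It coincides with $H$ where $\mathrm{dist}(p,D)<\min(\varrho(t),\varrho_0)$.

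Let $\tilde p(t)$ denote the action for $\tilde H$. By Lemma~\ref{sum} and Proposition~\ref{basic}, the limit $\tilde p_+$ exists almost everywhere, $\Leb\{\tilde p_+\in E\}=\Leb(E)$, and
\[
\Big\|\sup_{t\ge T}|\tilde p(t)-\tilde p_+|\Big\|_{L^1}\le C\eps^{1/3}(1+T)^{-2\kappa}.
\]
Let $N_j$ be the set of solutions of $\tilde H$ with $|\tilde p(t)-\tilde p_+|\ge\varrho(t)$ for some $t\ge2^j-1$. Markov's inequality on dyadic time intervals gives
\[
\Leb(N_j)\le C\eps^{1/12}2^{-j\kappa}.
\]
Suppose that $\varrho(2^j-1)\le\varrho_0$. Then every solution of $\tilde H$ in $\{\tilde p_+\in D\}\setminus N_j$ is a solution of $H$ for $t\ge2^j-1$.

For item 1 we can take $j=0$. The set $\mathcal W_+=\{\tilde p_+\in D\}\setminus N_0$ is contained in $\T^n\times D_{\varrho(0)}$ and has measure at least $\Leb(D)-C\eps^{1/12}$. The same holds for its counterpart $\mathcal W_-$ in the past. Therefore
\[
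\Leb(\mathcal W)\ge\Leb(\mathcal W_+\cap\mathcal W_-)\ge2\,\Leb(D)-\Leb(D_{\varrho(0)})-C\eps^{1/12}.
\]
Since $D$ is compact, the right-hand side tends to $\Leb(D)$ as $\eps\to0$.

For item 2, take $j$ large. Consider the solutions of $\tilde H$ in $\{\tilde p_+\in E\}\setminus N_j$ at time $2^j$, and carry them back to time $0$ by the flow of $H$. This gives $\Leb\{p_+\in E\}\ge\Leb(E)-\Leb(N_j)$, and we let $j\to\infty$. The opposite inequality is in Proposition~\ref{basic}. \qed

\section{Proof of Theorems~\ref{D} and~\ref{E}}

\subsection{Proof of Theorem~\ref{D}}

The estimate follows from Lemma~\ref{sum} with a constant rate, applied to the Hamiltonian $h+\psi f$ of Section~\ref{secA}, and from Markov's inequality.

For the converse, fix $p_*$ and $k$ as in Section~\ref{secT2}, and define $L$ by $C(r)L^{-3/2}=\eps$. Starting at time $0$, apply Lemma~\ref{acc} $\lfloor d_0L/4\rfloor$ times with $\sigma=1$, and put $f=0$ afterwards. At time $d_0L^2=C\eps^{-4/3}$, the function $\nu$ has increased by $d_0+O(1/L)$ on the set $(\T^n\times U)\cap\{Z_{L,L}\in\D_{1/100}\}$. By~\eqref{equi}, this set has measure at least $10^{-4}\Leb(U)$. \qed

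\subsection{Proof of Theorem~\ref{E}}

We use two classical facts.

The first is Moser's small twist theorem~\cite{Mos62}. Let $\Omega$ be smooth on a compact interval $J$, with $\Omega'\ne0$. There are an integer $l$ and $\delta>0$ with the following property. Let $0<\kappa\le1$, and consider a map
\[
(\theta,I)\mapsto\big(\theta+\kappa\Omega(I),I\big)+\kappa P(\theta,I),\qquad|P|_{C^l}<\delta,
\]
on $\T\times J$. If every essential closed curve meets its image, then the map has an invariant curve which is a graph over $\T$.

The second concerns the Rudin--Shapiro signs $\sigma_m=\pm1$~\cite{Rud59}. For every interval $I$ of non-negative integers and every $s\in\R$,
\begin{equation}\label{RS}
\Big|\sum_{m\in I}\sigma_me^{2\pi ims}\Big|\le C\,(\#I)^{1/2}.
\end{equation}
To see this, recall that the $\sigma_m$ are the coefficients of the polynomials $P_i$ defined by $P_0=Q_0=1$, $P_{i+1}=P_i+z^{2^i}Q_i$ and $Q_{i+1}=P_i-z^{2^i}Q_i$. We have $|P_i|^2+|Q_i|^2=2^{i+1}$ on the unit circle. Each dyadic block of $2^i$ coefficients is that of $\pm P_i$ or $\pm Q_i$, and $I$ is a disjoint union of at most two dyadic blocks of each length.

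\textit{Item 1.} Let $\kappa$ be a small constant, $N$ a positive integer and $s=t/N$. We consider the potential
\[
V_N(q,t)=-\frac{\kappa^2}{2\pi N^2}\sum_{m=1}^N\sigma_m\cos2\pi\Big(q-ms-\frac{\kappa^2s^2}4\Big).
\]
It has the required form, and $|A|\le C\kappa^2N^{-3/2}\le N^{-3/2}$ by~\eqref{RS}.

Fix $1\le j\le N$ and put $x=q-js-\kappa^2s^2/4-(1-\sigma_j)/4$. The equation of motion becomes
\[
\frac{d^2x}{ds^2}=-\kappa^2\Big(\frac12+\sin2\pi x+\partial_sb_j(x,s)\Big),\qquad b_j=\sum_{m\ne j}\sigma_j\sigma_m\frac{\cos2\pi(x-(m-j)s)}{2\pi(m-j)} .
\]
By~\eqref{RS} and summation by parts, $b_j$ and each of its $x$-derivatives are bounded uniformly in $j$ and $N$. With $y=\kappa^{-1}dx/ds+\kappa b_j$, the equation is generated by the Hamiltonian
\[
\kappa\Big(\frac{(y-\kappa b_j)^2}2+\frac x2-\frac{\cos2\pi x}{2\pi}\Big)=\kappa K_0(x,y)+O(\kappa^2),
\]
which is $1$-periodic in $s$.

The function $K_0$ has a non-degenerate local minimum at $(-1/12,0)$. It is surrounded by periodic orbits whose period tends to infinity at a homoclinic loop. So the twist condition holds on some annulus of these orbits. In action-angle coordinates on this annulus, the time-one map has the form required by Moser's theorem, with $|P|_{C^l}=O(\kappa)$ uniformly in $j$ and $N$. The intersection property holds because the map preserves area in the plane and is close to the identity.

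Hence, for a small fixed $\kappa$, there is an invariant curve in the annulus. The solutions starting in a fixed small disc around the minimum stay inside this curve at all integer $s$. Therefore $|dx/ds|\le C\kappa\le1/3$ for all $s$, that is,
\begin{equation}\label{drift}
\Big|p(t)-\frac jN-\frac{\kappa^2t}{2N^2}\Big|\le\frac1{3N}\qquad\text{for all }t .
\end{equation}
The map $(x,y)\mapsto(q,p)$ has Jacobian $\kappa/N$. By~\eqref{drift}, the $N$ sets of initial conditions so obtained are disjoint. Their union $S_N\subset\T\times[0,2]$ has measure at least some $c>0$ independent of $N$. Item 1 follows with $N=\lceil\eps^{-2/3}\rceil$.

\textit{Item 2.} Put $\lambda=\eps^{4/3}/3$, and let $i_0$ be large. For $i\ge i_0$, we use the potential $V_{2^i}(q,t-\lambda4^i)$ on $J_i=[\lambda4^i,2\lambda4^i]$. We switch it on and off smoothly during the two adjacent unit intervals, and put $A=0$ elsewhere. Then $|A(t)|\le\eps(1+|t|)^{-3/4}$.

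Let $\Sigma_i$ be the set of solutions lying in $S_{2^i}$ at time $\lambda4^i$. It has measure at least $c$. By~\eqref{drift}, the action of these solutions increases by $\kappa^2\lambda/2+O(2^{-i})$ during $J_i$.

We claim that every $\Sigma_i$ is contained in $\{|p(0)|\le4\}$. Let $N=2^i$. During $J_i$, the speeds of the $N$ waves lie in $[0,2]$. On a subinterval where $|p|\ge3$, the phase $\varphi$ of each wave along the solution satisfies $|\dot\varphi|\ge1$ and $|\ddot\varphi|\le CN^{-3/2}$. An integration by parts gives $\int\sin2\pi\varphi\,dt=O(N^{1/2})$. So $p$ changes by $O(N^{-1/2})$ on this subinterval. It changes by $O(N^{-3/2})$ during the switching. These bounds sum to less than $1$ over $i\ge i_0$. Hence a solution with $|p(0)|>4$ never reaches $|p|\le3$, which proves the claim.

The sets $\Sigma_i$ thus lie in a fixed set of finite measure. So the solutions belonging to infinitely many of them have measure at least $c$, and their actions have no limit. \qed

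\end{document}
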